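# A short proof of the equivariant puzzle rule for two-step flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Buch's puzzle formula for the equivariant Schubert structure constants of two-step flag varieties. We extend the Chevalley operator to labelled paths across a puzzle and show that it commutes with pushing a path down. This reduces to a sign check with three cases and one identity of 4×4 matrices. The proof uses no mutation algorithm, no quantum groups and no Yang–Baxter equation, and every step can be checked by hand.

## 1. Introduction

### 1.1. The theorem

Fix $0\le a\le b\le n$. Let $X$ be the variety of flags $A\subset B\subset\mathbb C^n$ with $\dim A=a$ and $\dim B=b$, and let $T$ be the diagonal torus. Then $H_T^*(\mathrm{pt})=\mathbb Z[y_1,\dots,y_n]$, where $-y_i$ is the equivariant Chern class of the $i$-th coordinate line.

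A *string* $u=(u_1,\dots,u_n)$ consists of $a$ zeros, $b-a$ ones and $n-b$ twos. It determines a fixed point of $X$, in which $A$ is spanned by the coordinate lines with $u_i=0$ and $B$ by those with $u_i\le1$. The closure of the orbit of this point under the lower triangular group has codimension $\ell(u)=\#\{i<j:u_i>u_j\}$. Let $\sigma_u$ be its equivariant class. These classes form a $\mathbb Z[y]$-basis of $H_T^*(X)$, and we write
$$\sigma_u\sigma_v=\sum_w C^w_{u,v}\,\sigma_w .$$

Divide an upright equilateral triangle of side $n$ into unit triangles. Each unit edge is *rising* ($/$), *falling* ($\backslash$) or *horizontal*. Number the edges of the base $1,\dots,n$ from the left. Apart from the $n$ triangles standing on these edges, the unit triangles pair up across horizontal edges into $\binom n2$ *cells*. For $i<j$, cell $(i,j)$ is the one from which lines to the southwest and southeast reach base edges $i$ and $j$.

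Edges carry labels $0,\dots,7$, of which $0,1,2$ are called *simple*. There are two shapes of tile.

- A *triangle* $pqr$ is a unit triangle, pointing up or down, with labels $p,q,r$ on its rising, falling and horizontal edges. This order is clockwise in both cases.
- A *rhombus* $pq$ is an undivided cell with $p$ on both rising edges and $q$ on both falling edges.

The *puzzle pieces* are
$$
\begin{array}{ll}
\text{triangles:}&000,\ 111,\ 222,\ 103,\ 214,\ 205,\ 236,\ 407\ \text{ and their cyclic shifts;}\\
\text{rhombi:}&01,\ 12,\ 02,\ 32,\ 04,\ 34,\ 06,\ 72.
\end{array}\tag{1}
$$
A *puzzle* is a filling of the large triangle by puzzle pieces with matching labels. It has *boundary* $(u,v,w)$ if its left side, right side and base, each read from left to right, are $u$, $v$ and $w$. Its *weight* is the product of $y_j-y_i$ over the cells $(i,j)$ occupied by rhombi. Let $P^w_{u,v}$ be the sum of the weights of the puzzles with boundary $(u,v,w)$.

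**Theorem** (Buch [B]). *For all strings $u,v,w$ we have $C^w_{u,v}=P^w_{u,v}$.*

### 1.2. Earlier proofs

Knutson and Tao [KT] proved the Grassmannian case. The non-equivariant two-step rule was conjectured by Knutson and proved by Buch, Kresch, Purbhoo and Tamvakis [BKPT], using 80 propagation rules. I know of two approaches that prove the full theorem.

Buch [B] verifies a recursion by means of a mutation algorithm on flawed puzzles. The correctness of the algorithm rests on a winding number argument and several large tables of cases.

Knutson and Zinn-Justin [KZ1, KZ2], building on [ZJ], gave the more conceptual proof. They identify the labels with the weights of the three 8-dimensional representations of $D_4$. They then use the $R$-matrices of the corresponding quantized loop algebra, the Yang–Baxter and bootstrap equations, and a limit in the quantum parameter. Their method also gives $K$-theoretic and three-step rules, which are not treated here.

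### 1.3. What is new

The contribution of this paper is the proof. Its new step is Proposition 4, which shows that an explicit extension of the Chevalley operator commutes with the transfer map of an enlarged set of tiles. This step replaces both the mutation algorithm and the $R$-matrix theory. The only tabulated data are a dictionary from labels to vectors and one 8×8 matrix.

The following ideas are borrowed, although everything we need about them is proved below.

- The reduction to multiplication by a divisor comes from Molev and Sagan [MS], as used in [KT, B].
- The $D_4$ vectors, the enlarged set of tiles, and the use of an inversion count to single out puzzles come from [KZ1, KZ2].
- Lemma 6 adapts Buch's argument with "auras".
- The shape of our operator is suggested by the gash pairs of [KT, B] and by the coproduct of Drinfeld's Yangian [Dr], whose relation to divisors is developed in [MO].

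Besides the Schubert basis, the only result we quote is the classical Chevalley formula.

### 1.4. The Chevalley formula

Put $c(u)=-\sum_k u_ky_k$. If $u'$ is obtained from $u$ by exchanging two entries $u_k<u_l$ with $k<l$, put
$$m(u,u')=(-1)^{\ell(u')-\ell(u)-1}(u_l-u_k).$$
Such an exchange increases $\ell$. For all other pairs put $m(u,u')=0$.

Let $\mathcal A\subset\mathcal B$ be the tautological bundles on $X$, and let $D=c_1^T(\mathbb C^n/\mathcal A)+c_1^T(\mathbb C^n/\mathcal B)$. The equivariant Chevalley formula [Mo, KK, AF] states that
$$D\,\sigma_u=c(u)\,\sigma_u+\sum_{\ell(u')=\ell(u)+1}m(u,u')\,\sigma_{u'}.\tag{2}$$
Here $c(u)$ is the restriction of $D$ to the fixed point $u$. The sum is Monk's rule: the first summand of $D$ contributes the exchanges involving a $0$, and the second those involving a $2$.

## 2. Labels as unit vectors

Let $e_0,\dots,e_3$ be the standard basis of Euclidean $\mathbb R^4$. Let $L=\{\pm e_k\}$. Let $M$ and $N$ consist of the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an odd and an even number of minus signs, respectively. Each of $L,M,N$ is an orthonormal basis together with its negatives.

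We call these 24 vectors *letters*, of *type* $L$, $M$ or $N$. The symbols $\lambda,\mu,\nu$ always denote letters of these respective types. A *root* is a vector $\alpha=\pm e_k\pm e_l$ with $k\ne l$. The following facts are immediate from the coordinates.

**(F1)** For a root $\alpha$ and a letter $x$, we have $\alpha\cdot x\in\{-1,0,1\}$. The vector $x+\alpha$ is a letter if and only if $\alpha\cdot x=-1$, and it then has the type of $x$. Two orthogonal letters of the same type differ by a root.

**(F2)** We have $\lambda\cdot\mu=\pm\frac12$. The vector $\lambda+\mu$ is a letter if and only if $\lambda\cdot\mu=-\frac12$, and it then has type $N$.

**(F3)** Each $\nu$ has exactly four decompositions $\nu=\lambda^k+\mu^k$, for $0\le k\le3$. They satisfy $\lambda^k=\pm e_k$ and $\sum_k\lambda^k=2\nu$.

A rising, falling or horizontal edge with label $p$ receives the letter $\lambda_p$, $\mu_p$ or $\nu_p$, respectively, from the following dictionary.

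$$
\begin{array}{c|r|c|c}
p&\lambda_p&2\mu_p&2\nu_p\\\hline
0&e_0&({-}{-}{-}{+})&({+}{-}{-}{+})\\
1&e_1&({+}{-}{-}{-})&({+}{+}{-}{-})\\
2&e_2&({+}{+}{-}{+})&({+}{+}{+}{+})\\
3&e_3&({-}{+}{-}{-})&({-}{+}{-}{+})\\
4&-e_3&({+}{-}{+}{+})&({+}{-}{+}{-})\\
5&-e_1&({-}{+}{+}{+})&({-}{-}{+}{+})\\
6&-e_0&({+}{+}{+}{-})&({-}{+}{+}{-})\\
7&-e_2&({-}{-}{+}{-})&({-}{-}{-}{-})
\end{array}
$$

Every letter occurs once, and $\nu_p=\lambda_p+\mu_p$. The three simple letters of each type are orthonormal. From now on $s,t$ denote simple labels.

Define a *tiling* in the same way as a puzzle, but allow

- every triangle $pqr$ with $\lambda_p+\mu_q=\nu_r$, with weight $1$;
- every rhombus $pq$, with weight $2(\lambda_p\cdot\mu_q)(y_j-y_i)$ in cell $(i,j)$.

The weight of a tiling is the product of the weights of its tiles. Let $Z^w_{u,v}$ be the sum of the weights of the tilings with boundary $(u,v,w)$.

A *path* runs rightwards along unit edges from the left corner of the large triangle to the right corner. We *sweep* a tiling by starting with the path along its two upper sides and pushing the path down, one tile at a time, to the base. The word of letters on the path changes by the moves
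$$(\lambda_p,\mu_q)\to(\nu_r),\qquad(\nu_r)\to(\mu_q,\lambda_p),\qquad(\lambda_p,\mu_q)\to(\mu_q,\lambda_p)\tag{3}$$
for an up triangle, a down triangle and a rhombus, respectively. Each move preserves the sum of the letters.

## 3. Puzzles are the lowest-degree tilings

**Lemma 1.** *Let $d=\ell(u)+\ell(v)-\ell(w)$. Then $P^w_{u,v}$ is homogeneous of degree $d$ (so it is zero if $d<0$), and*
$$Z^w_{u,v}=P^w_{u,v}+(\text{terms of degree}>d).$$

*Proof.* Record the direction of an edge in two more coordinates:
$$\hat\lambda_p=(\lambda_p;1,0),\qquad\hat\mu_p=(\mu_p;0,1),\qquad\hat\nu_p=(\nu_p;1,1).$$
The moves (3) also preserve the sum of these lifts. The dictionary gives
$$
\begin{gathered}
\hat\lambda_3=\hat\nu_0-\hat\mu_1,\quad\hat\lambda_4=\hat\nu_1-\hat\mu_2,\quad\hat\mu_3=\hat\nu_1-\hat\lambda_0,\quad\hat\mu_4=\hat\nu_2-\hat\lambda_1,\\
\hat\lambda_0+\hat\lambda_6=\hat\lambda_1+\hat\lambda_5=\hat\lambda_2+\hat\lambda_7=\hat\lambda_3+\hat\lambda_4,
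\end{gathered}\tag{4}
$$
and the second line also holds for $\hat\mu$. The span of the six vectors $\hat\lambda_s,\hat\mu_s$ contains $\hat\lambda_3$, $\hat\lambda_4$ and their sum $(0;2,0)$. It is therefore all of $\mathbb R^6$, so these six vectors form a basis.

Write $[s\le t]$ for $1$ if $s\le t$ and $0$ otherwise. Define a bilinear form $\chi$ on $\mathbb R^6$ by
$$\chi(\hat\lambda_s,\hat\lambda_t)=\chi(\hat\mu_s,\hat\mu_t)=[s\le t],\qquad\chi(\hat\lambda_s,\hat\mu_t)=0,\qquad\chi(\hat\mu_s,\hat\lambda_t)=-[s\le t].$$
Then also $\chi(\hat\nu_s,\hat\nu_t)=[s\le t]$. For $\xi=(x;f,g)$ and $\xi'=(x';f',g')$ we have
$$\chi(\xi,\xi')+\chi(\xi',\xi)=x\cdot x'+ff'+gg'-\tfrac12(fg'+gf').$$
Indeed, this holds on the basis because $\lambda_s\cdot\mu_t=\frac12-[t\le s]$. Putting $\chi_{pq}=\chi(\hat\lambda_p,\hat\mu_q)$, we obtain
$$\chi(\hat\mu_q,\hat\lambda_p)=\lambda_p\cdot\mu_q-\tfrac12-\chi_{pq}.\tag{5}$$

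The first line of (4) gives $\chi_{pq}$ for $p,q\le4$, and the second gives the remaining rows and columns:

$$
\begin{array}{c|cccccccc}
p\backslash q&0&1&2&3&4&5&6&7\\\hline
0&0&0&0&0&0&0&0&0\\
1&0&0&0&1&0&1&1&1\\
2&0&0&0&0&1&1&1&1\\
3&1&0&0&1&0&1&0&1\\
4&0&1&0&1&1&1&2&2\\
5&1&1&0&1&1&1&1&2\\
6&1&1&0&2&1&2&2&3\\
7&1&1&0&2&0&1&1&2
\end{array}
$$

All entries are nonnegative, and 26 are zero. Eight of the zeros have $\lambda_p\cdot\mu_q=\frac12$, and they are the eight rhombi in (1). The other eighteen have $\lambda_p+\mu_q=\nu_r$, where $pqr$ is one of
$$
\begin{gathered}
000,\ 031,\ 052,\ 074,\ 103,\ 111,\ 142,\ 205,\ 214,\\
222,\ 236,\ 310,\ 362,\ 407,\ 421,\ 520,\ 623,\ 740.
\end{gathered}
$$
These are the triangles in (1).

Define the *defect* of a triangle $pqr$ to be $\chi_{pq}$, and that of a rhombus $pq$ to be $2\chi_{pq}+\frac12-\lambda_p\cdot\mu_q$. Defects are nonnegative and vanish exactly on puzzle pieces. So puzzles are the tilings of total defect zero, and on them the two definitions of weight agree.

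Now sweep a tiling and follow the quantity $I=\sum_{k<l}\chi(\hat x_k,\hat x_l)$, where $x_1,x_2,\dots$ is the word on the path. It starts at $2\binom n2-\ell(u)-\ell(v)$ and ends at $\binom n2-\ell(w)$. Since a move preserves the sum of the lifts, the change in $I$ comes only from pairs within the move. By (5), each move lowers $I$ by the defect of its tile, plus $1$ if the tile is a down triangle.

A tiling with $\rho$ rhombi has $\binom n2-\rho$ down triangles. Hence $\binom n2-d=\binom n2-\rho+(\text{total defect})$, that is,
$$\rho=d+(\text{total defect}).$$
The weight of the tiling has degree $\rho$, and the lemma follows. ∎

## 4. An operator that commutes with the sweep

We work with formal $\mathbb Q[y]$-linear combinations of words $|x\rangle=|x_1,x_2,\dots\rangle$. A word with an entry that is not a letter is interpreted as zero. The moves (3) give linear maps
$$U|\lambda,\mu\rangle=|\lambda+\mu\rangle,\qquad V|\nu\rangle=\sum_{\lambda+\mu=\nu}|\mu,\lambda\rangle,\qquad W|\lambda,\mu\rangle=2(\lambda\cdot\mu)\,|\mu,\lambda\rangle .$$
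Summing over the ways to fill cell $(i,j)$ applies
$$R=VU+(y_j-y_i)W$$
to two adjacent letters. Crossing a triangle on the base applies $U$.

Let $\mathsf Z$ be the composite of these maps over a sweep of all the cells and base triangles. Write
$$|u,v\rangle=|\lambda_{u_1},\dots,\lambda_{u_n},\mu_{v_1},\dots,\mu_{v_n}\rangle,\qquad|w\rangle=|\nu_{w_1},\dots,\nu_{w_n}\rangle.$$
Then $Z^w_{u,v}$ is the coefficient of $|w\rangle$ in $\mathsf Z|u,v\rangle$.

For a root $\alpha$ define
$$
\begin{aligned}
E_\alpha|x\rangle&=\sum_k(-1)^{\alpha\cdot\sum_{l>k}x_l}\,|\dots,x_k+\alpha,\dots\rangle,\\
F_\alpha|x\rangle&=\sum_k(-1)^{\alpha\cdot\sum_{l<k}x_l}\,|\dots,x_k-\alpha,\dots\rangle .
\end{aligned}
$$

**Lemma 2.** *The maps $U,V,W$ commute with $E_\alpha$ and $F_\alpha$.*

*Proof.* A nonzero term of $F_\alpha|x\rangle$ has $\alpha\cdot x_k=1$. Hence $F_\alpha|x\rangle=-(-1)^{\alpha\cdot\sum_l x_l}E_{-\alpha}|x\rangle$. Since $U,V,W$ preserve the sum of the letters, it suffices to treat $E_\alpha$.

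*The map $W$.* If $\lambda+\alpha$ is a letter, then $(\lambda+\alpha)\cdot\mu=(-1)^{\alpha\cdot\mu}\,\lambda\cdot\mu$, because both inner products are $\pm\frac12$. The same holds with $\lambda$ and $\mu$ interchanged. Therefore
$$WE_\alpha|\lambda,\mu\rangle=2(\lambda\cdot\mu)\Big(|\mu,\lambda+\alpha\rangle+(-1)^{\alpha\cdot\lambda}|\mu+\alpha,\lambda\rangle\Big)=E_\alpha W|\lambda,\mu\rangle .$$

*The map $U$.* A word $|\nu\rangle$ can occur in $UE_\alpha|\lambda,\mu\rangle$ or $E_\alpha U|\lambda,\mu\rangle$ only if $\nu=\lambda+\mu+\alpha$. Since $\alpha\cdot\alpha=2$, (F1) leaves three possibilities:
$$(\alpha\cdot\lambda,\ \alpha\cdot\mu,\ \alpha\cdot\nu)=(-1,-1,0),\quad(-1,0,1),\quad(0,-1,1).$$
The respective coefficients are $-1+1,\ 1,\ 1$ for $UE_\alpha$, and $0,\ 1,\ 1$ for $E_\alpha U$.

*The map $V$.* A word $|\mu,\lambda\rangle$ can occur in $E_\alpha V|\nu\rangle$ or $VE_\alpha|\nu\rangle$ only if $\lambda+\mu=\nu+\alpha$. The possible triples are the negatives of the three above. The respective coefficients are $-1+1,\ 1,\ 1$ for $E_\alpha V$, and $0,\ 1,\ 1$ for $VE_\alpha$. ∎

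Fix $h\in\mathbb Q^4$ and put $\kappa(\alpha)=\max(h\cdot\alpha,0)$. Thus $\kappa(\alpha)-\kappa(-\alpha)=h\cdot\alpha$.

**Lemma 3.** *There is a rational-valued function $\phi$ on letters such that, for every $\nu$ and each of its four decompositions,*
$$\phi(\nu)=\phi(\lambda^k)+\phi(\mu^k)+\sum_{l\ne k}\kappa(\lambda^l-\lambda^k).\tag{6}$$

*Proof.* Write $\lambda=\lambda^k$, $\mu=\mu^k$ and $S=\{\lambda^l-\lambda^k:l\ne k\}$. By (F1) and (F3), $S$ is the set of roots with $\alpha\cdot\lambda=-1$ and $\alpha\cdot\mu=1$. Since $|\alpha\cdot\nu|\le1$, the product $(\alpha\cdot\lambda)(\alpha\cdot\mu)$ is $-1$ for $\alpha\in S\cup(-S)$ and $0$ for all other roots.

Put $Q(x)=\frac14\sum_\alpha\kappa(\alpha)(\alpha\cdot x)^2$, summed over all roots. Then
$$Q(\lambda)+Q(\mu)-Q(\nu)=\tfrac12\sum_{\alpha\in S}\big(\kappa(\alpha)+\kappa(-\alpha)\big).$$
By (F3), $\sum_{\alpha\in S}\alpha=2\nu-4\lambda=2(\mu-\lambda)$, so
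$$h\cdot\mu-h\cdot\lambda=\tfrac12\sum_{\alpha\in S}\big(\kappa(\alpha)-\kappa(-\alpha)\big).$$
Adding these equations gives (6) for
$$\phi(\lambda)=h\cdot\lambda-Q(\lambda),\qquad\phi(\mu)=-h\cdot\mu-Q(\mu),\qquad\phi(\nu)=-Q(\nu).$$
∎

Give the rising edges of cell $(i,j)$ the variable $y_j$ and its falling edges the variable $y_i$. Give all three edges of the $i$-th base triangle the variable $y_i$. These assignments agree on shared edges, and each side of the large triangle reads $y_1,\dots,y_n$ from left to right.

For words on a path whose edges have variables $z_1,z_2,\dots$, define
$$
\begin{aligned}
\mathsf D|x\rangle={}&\sum_k\big(\phi(x_k)-z_k\,h\cdot x_k\big)\,|x\rangle\\
&+\sum_{k<l}\sum_\alpha\kappa(\alpha)\,(-1)^{\alpha\cdot(x_{k+1}+\dots+x_{l-1})}\,|\dots,x_k+\alpha,\dots,x_l-\alpha,\dots\rangle .
\end{aligned}\tag{7}
$$

**Proposition 4.** $\mathsf Z\mathsf D=\mathsf D\mathsf Z$.

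*Proof.* It suffices to treat one factor of $\mathsf Z$, namely $R$ at a cell or $U$ at a base triangle. Call the positions on which it acts the *window*.

Terms of (7) with no index in the window depend on the window at most through the sum of its letters, so they commute with the factor. Next consider the terms in the second line with exactly one index in the window, and fix $\alpha$ and the other index. Together these terms act on the window as $E_\alpha$ or as $F_\alpha$, so they commute with the factor by Lemma 2.

What remains is $\mathsf D$ on the window alone. Let its rising and falling edges have variables $y_j$ and $y_i$, and put $z=y_j-y_i$. For a base triangle we have $i=j$ and $z=0$.

Suppose first that $\lambda\cdot\mu=\frac12$. No root has $\alpha\cdot\lambda=-1$ and $\alpha\cdot\mu=1$, since $(\lambda+\alpha)\cdot\mu=\frac32$ would contradict (F2). So $\mathsf D$ multiplies $|\lambda,\mu\rangle$ and $|\mu,\lambda\rangle$ by the same scalar. As $U|\lambda,\mu\rangle=0$ and $R|\lambda,\mu\rangle=z|\mu,\lambda\rangle$, the claim holds on these words.

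Now fix $\nu$, and use the four words $|\lambda^k,\mu^k\rangle$ before the move and the four words $|\mu^k,\lambda^k\rangle$ after it. Let $J$ be the 4×4 matrix of ones, let $H=\operatorname{diag}(h\cdot\lambda^k)$, and define $G$ by
$$G_{kk}=\phi(\lambda^k)+\phi(\mu^k),\qquad G_{lk}=\kappa(\lambda^l-\lambda^k)\quad(l\ne k).$$
Omit from $\mathsf D$ the scalar $-y_i\,h\cdot\nu$, which is the same before and after the move. Then $\mathsf D$ acts by $G-zH$ on the first four words, by $G^{\mathsf T}-zH$ on the second four, and by $\phi(\nu)$ on $|\nu\rangle$. Also $U=(1,1,1,1)$ and $R=J-z$.

By (6), every column of $G$ has sum $\phi(\nu)$. This is the claim for $U$. It also gives $JG=\phi(\nu)J=G^{\mathsf T}J$. From $\kappa(\alpha)-\kappa(-\alpha)=h\cdot\alpha$ we get $G-G^{\mathsf T}=HJ-JH$. Therefore
$$(J-z)(G-zH)-(G^{\mathsf T}-zH)(J-z)=(JG-G^{\mathsf T}J)-z\,(G-G^{\mathsf T}-HJ+JH)=0,$$
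which is the claim for $R$. ∎

## 5. Proof of the theorem

Define a $\mathbb Z[y]$-bilinear operation on $H_T^*(X)$ by
$$\sigma_u*\sigma_v=\sum_wP^w_{u,v}\,\sigma_w.$$
We must show that it is the cup product.

We use two choices of $h$:

$$
\begin{array}{l|ccc}
&h\cdot\lambda_s&h\cdot\mu_s&h\cdot\nu_s\\\hline
h_1=-(\mu_0+\mu_1+\mu_2)&s-\frac12&-1&s-\frac32\\
h_2=\lambda_0+\lambda_1+\lambda_2&1&s-\frac32&s-\frac12
\end{array}
$$

By orthonormality, $h_1$ attains its minimum on $M$ exactly at the simple letters, and $h_2$ attains its maximum on $L$ exactly at the simple letters.

**Lemma 5.** *For all $f,g\in H_T^*(X)$ we have $(Df)*g=D(f*g)=f*(Dg)$.*

*Proof.* We first describe the second line of (7) on simple letters of one type. Two such letters $x,x'$ satisfy $|x'-x|^2\le2$. By (F1), $x+\alpha$ and $x'-\alpha$ are both letters if and only if $\alpha\cdot(x'-x)=2$, which holds if and only if $\alpha=x'-x$. So a term that starts from two such letters exchanges them. Applying this to $-\alpha$ shows the same for a term that produces two such letters.

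Suppose a term exchanges the labels $u_k<u_l$ of a string $u$, with $k<l$, giving $u'$. Its sign is $(-1)^\varepsilon$, where $\varepsilon$ counts the intermediate entries equal to $u_k$ or $u_l$. If $\varepsilon'$ counts the intermediate entries whose value is strictly between $u_k$ and $u_l$, then $\ell(u')-\ell(u)=1+\varepsilon+2\varepsilon'$. So the sign is that of $m(u,u')$.

Now take $h=h_1$, and compare the coefficients of $|w\rangle$ in $\mathsf Z\mathsf D|u,v\rangle=\mathsf D\mathsf Z|u,v\rangle$.

*Off-diagonal terms.* If $\kappa(\alpha)>0$, then $\mu_s-\alpha$ is not a letter, because $h\cdot\mu_s$ is minimal. So in $\mathsf D|u,v\rangle$ both indices $k<l$ must lie on the left side. There, and also on the base, $h$ takes the value $s+\text{const}$ on the letter with label $s$. The off-diagonal terms of $\mathsf D|u,v\rangle$ are therefore $m(u,u')\,|u',v\rangle$. On the base, the off-diagonal terms producing $|w\rangle$ come from strings $w'$ and have coefficient $m(w',w)$.

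*Diagonal terms.* In (6) for the decomposition $\nu_s=\lambda_s+\mu_s$, each summand $\kappa(\lambda^l-\lambda_s)=\kappa(\mu_s-\mu^l)$ vanishes, again by minimality. Hence $\phi(\nu_s)=\phi(\lambda_s)+\phi(\mu_s)$. The strings $u,v,w$ are rearrangements of each other, so the diagonal entries of $\mathsf D$ at $|u,v\rangle$ and at $|w\rangle$ are $c(u)+\gamma$ and $c(w)+\gamma$, with the same
$$\gamma=\tfrac32\sum_ky_k+\sum_k\phi(\nu_{w_k}).$$

Cancelling $\gamma$, we obtain
$$c(u)Z^w_{u,v}+\sum_{u'}m(u,u')Z^w_{u',v}=c(w)Z^w_{u,v}+\sum_{w'}m(w',w)Z^{w'}_{u,v}.$$
Take the homogeneous part of degree $\ell(u)+\ell(v)-\ell(w)+1$. By Lemma 1 it is
$$c(u)P^w_{u,v}+\sum_{\ell(u')=\ell(u)+1}m(u,u')P^w_{u',v}=c(w)P^w_{u,v}+\sum_{\ell(w')=\ell(w)-1}m(w',w)P^{w'}_{u,v}.$$
By (2), the two sides are the coefficients of $\sigma_w$ in $(D\sigma_u)*\sigma_v$ and in $D(\sigma_u*\sigma_v)$. This proves the first equality.

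For the second, take $h=h_2$. Now $h\cdot\lambda_s$ is maximal, so $\lambda_s+\alpha$ is not a letter when $\kappa(\alpha)>0$. Thus both indices must lie on the right side, and again $\phi(\nu_s)=\phi(\lambda_s)+\phi(\mu_s)$. The same computation, with $v$ in the role of $u$ and $\frac12$ in place of $\frac32$ in $\gamma$, gives $\sigma_u*(D\sigma_v)=D(\sigma_u*\sigma_v)$. ∎

**Lemma 6.** $1*1=1$.

*Proof.* We have $1=\sigma_o$, where $o$ is the weakly increasing string. If $w\ne o$, then $\ell(w)>0$, so $P^w_{o,o}=0$ by Lemma 1.

Consider a puzzle with boundary $(o,o,o)$. A falling lattice line cuts off a triangle at the lower left whose left side and base both read $o_1,\dots,o_k$. Sweeping this triangle shows that the $k$ letters on the cut have sum
$$\sum_{i\le k}(\nu_{o_i}-\lambda_{o_i})=\sum_{i\le k}\mu_{o_i}.$$
Each of them must therefore minimize $h_1$ on $M$. So all falling edges have simple labels. Using $h_2$ and triangles at the lower right, we find that all rising edges have simple labels too.

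The lifts $\hat\lambda_s,\hat\mu_s$ are linearly independent, and crossing a cell preserves the sum of the lifts. Hence opposite edges of each cell have equal labels. Cell $(i,j)$ thus has rising label $o_j$ and falling label $o_i\le o_j$. By (1), it can be filled in exactly one way, which uses two triangles. The $i$-th base triangle is $o_io_io_i$. So there is exactly one puzzle, and it has weight $1$. ∎

*Proof of the theorem.* Extend scalars to the field $\mathbb Q(y_1,\dots,y_n)$. By (2), multiplication by $D$ is triangular in the Schubert basis, with pairwise distinct diagonal entries $c(u)$. The degree of the minimal polynomial of $D$ therefore equals the dimension of the algebra, so the powers of $D$ span it. By Lemmas 5 and 6,
$$D^k*D^l=D^{k+l}(1*1)=D^{k+l}\qquad(k,l\ge0).$$
By bilinearity $*$ is the cup product, and $P^w_{u,v}=C^w_{u,v}$. ∎
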